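# Fresnel Zones and Lower Bounds for the Spectral Function on Compact Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbf M$ be a smooth closed Riemannian manifold of dimension $n\ge2$, and let $N_{x,y}(\lambda)$ be the spectral function of $\sqrt\Delta$. Jakobson and Polterovich showed that $N_{x,y}(\lambda)=\Omega(\lambda^{(n-1)/2})$ if $x\neq y$ are not conjugate along any shortest geodesic. We show that this holds for every pair of distinct points, with both signs, and in the mean over every sufficiently long interval $[0,\Lambda]$. More precisely, we bound $N_{x,y}$ from below by $\lambda^{n-1}$ times the volume of the first Fresnel zone between $x$ and $y$. Conjugacy of multiplicity $r$ along a shortest geodesic therefore raises the exponent by at least $r/4$. For every metric on $S^2$ and every $x$, there is a point $y\ne x$ at which the exponent is at least $3/4$. Consequently, at every point of such a surface, $L^1$ localization fails for Riesz means of order less than $3/4$.

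*Keywords and phrases:* spectral function, wave kernel, cut locus, conjugate points, Riesz means.

*AMS Classification:* 58J50, 35P20, 53C22, 42C10.

**Table of Contents**

- Section 1: Introduction and Historical Comments
- Section 2: Testing the Wave Kernel
- Section 3: The Geometry of Fresnel Zones
- Section 4: The First Arrival
- Section 5: Lower Bounds
- Section 6: Spheres
- Section 7: Appendix: A Test Function

## 1. Introduction

Let $x,y\in\mathbb R^n$, and say $D=|x-y|>0$. The kernel of the projection onto frequencies at most $\lambda$ is

$$(2\pi)^{-n}\int_{|\xi|\le\lambda}e^{i(x-y)\cdot\xi}\,d\xi=\Big(\frac{\lambda}{2\pi D}\Big)^{n/2}J_{n/2}(D\lambda).$$

As a function of $\lambda$, this oscillates with amplitude comparable to $\lambda^{(n-1)/2}$. The exponent has a geometric meaning. The points $z$ with $|x-z|+|z-y|\le D+1/\lambda$ fill an ellipsoid, known in optics as the first Fresnel zone. Its volume is comparable to $\lambda^{-(n-1)/2}$, so the amplitude is $\lambda^{n-1}$ times this volume.

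Our aim is to show that, as a lower bound, this description is correct on every closed manifold and for every pair of distinct points.

Let then $\mathbf M$ be a smooth, compact, connected Riemannian manifold without boundary, of dimension $n\ge 2$. Write $d$ for its distance, $\mu$ for its volume measure, and $\Delta\ge0$ for its Laplace–Beltrami operator. Choose a real orthonormal basis $\{u_l\}$ with $\Delta u_l=\lambda_l^2u_l$ and $\lambda_l\ge 0$. The *spectral function* is

$$N_{x,y}(\lambda)=\sum_{\lambda_l\le\lambda}u_l(x)u_l(y).$$

We write $N^\pm_{x,y}=\max(\pm N_{x,y},0)$.

**Definition 1.1.** Say $x\ne y$, and put $D=d(x,y)$ and

$$h(z)=d(x,z)+d(z,y)-D.$$

For $s>0$, the *Fresnel volume* is

$$V(s)=\mu\{z:\ D/3\le d(x,z)\le 2D/3,\ \ h(z)\le s\}.$$

Our main result is the following.

**Theorem 5.1.** *Say $x\neq y$ and $q\ge0$. There exist $c,\Lambda_0>0$ such that, for both signs and all $\Lambda\ge\Lambda_0$,*

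$$\frac1\Lambda\int_0^\Lambda\Big(\frac\lambda\Lambda\Big)^qN^\pm_{x,y}(\lambda)\,d\lambda\ \ge\ c\,\Lambda^{n-1}V(1/\Lambda).$$

Nothing is assumed about the shortest geodesics from $x$ to $y$. There may be infinitely many, and they may be degenerate to infinite order. Estimating $V$ gives:

**Corollary 5.2.** *For every pair $x\ne y$, we have $N_{x,y}(\lambda)=\Omega_\pm(\lambda^{(n-1)/2})$. If $y$ is conjugate to $x$ with multiplicity $r$ along some shortest geodesic, then $N_{x,y}(\lambda)=\Omega_\pm(\lambda^{(n-1)/2+r/4})$. If the initial directions of the shortest geodesics form a set of positive measure, then $N_{x,y}(\lambda)=\Omega_\pm(\lambda^{n-1})$.*

Here $f=\Omega_\pm(g)$ means that $\limsup f/g>0$ and $\liminf f/g<0$. The first and last exponents are attained on the round sphere. In Section 6 we also show:

**Theorem 6.1.** *Let $\mathbf M$ be $S^2$ with any smooth metric, and let $x\in\mathbf M$. Then $N_{x,y}(\lambda)=\Omega_\pm(\lambda^{3/4})$ for some $y\ne x$. Moreover, if $0\le\delta<3/4$, there is an $F\in L^1(\mathbf M)$, vanishing near $x$, whose Riesz means of order $\delta$ are unbounded at $x$.*

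On $\mathbb R^2$, the critical order for localization is $1/2$ [Bo].

Let us describe the method. At a conjugate pair the wave kernel is an oscillatory integral with degenerate phase, and in the smooth category no asymptotic expansion is available. We shall not need one. We show in Lemma 4.2 that, near the time $t=D$, the wave kernel is to leading order the $(n-1)$st derivative of a *positive* measure supported in $[D,\infty)$. Because of finite propagation speed, a test function needs to have a sign only to the right of $D$, and this is compatible with its being band-limited.

Our results concern distinct points, and they are lower bounds only. We do not treat the remainder in the local Weyl law at $x=y$. A shortest geodesic loop need not minimize length, so the positivity on which we rely is not available there.

### 1.1 Historical comments

The upper bound $N_{x,y}(\lambda)=O(\lambda^{n-1})$, for $x\ne y$, is due to Avakumović [Av] and Hörmander [Ho1].

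The closest earlier lower bounds are those of Jakobson and Polterovich [JP], and of Lapointe, Polterovich and Safarov [LPS]. The first paper proves $N_{x,y}(\lambda)=\Omega(\lambda^{(n-1)/2})$, and the second obtains lower bounds of this order for averages in $\lambda$. These results assume that $x$ and $y$ are not conjugate along any shortest geodesic. The step from a singularity of the wave kernel to the size of $N_{x,y}$ is taken from those papers. We have not found the hypothesis removed elsewhere.

Several other ideas in our proof have appeared before.

- Molchanov [Mo] studied the heat kernel at a cut point by integrating over the midpoints of the shortest geodesics. Neel and Stroock [NS], and Barilari, Boscain and Neel [BBN], developed this method. In particular, the observation that a nonnegative function must be quartically small along the kernel of its Hessian, and the resulting gain of $1/4$, occur in [BBN]. Lemma 4.2 is a wave analogue of the midpoint method, obtained from Kirchhoff's formula.
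- For an analytic phase with a minimum, it is classical that the oscillatory integral and the volumes of the sublevel sets have the same leading exponent; see [AGV]. We need a one-sided version of this for smooth phases.
- The fact that the cut locus of a point of a two-sphere contains a conjugate point goes back to Myers [My]; see also Weinstein [We].

## 2. Testing the Wave Kernel

From now on $x\neq y$ are fixed, and we write $N=N_{x,y}$. Constants may depend on $\mathbf M$, $x$ and $y$. Our Fourier transform is $\hat g(\xi)=\int g(t)e^{-it\xi}dt$.

Let

$$w(t)=\sum_l\cos(t\lambda_l)\,u_l(x)u_l(y)$$

be the kernel of $\cos(t\sqrt\Delta)$ at $(x,y)$. This means that

$$\langle w,g\rangle=\sum_l G(\lambda_l)u_l(x)u_l(y),\qquad\text{where}\quad G(\lambda)=\int g(t)\cos(\lambda t)\,dt.$$

We use two standard facts.

- *The pairing is defined whenever $g,g',\dots,g^{(n+1)}$ are integrable, and*
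$$|\langle w,g\rangle|\le C\sum_{j=0}^{n+1}\|g^{(j)}\|_{L^1}.\tag{1}$$
Indeed, $|G(\lambda)|$ is at most $C(1+\lambda)^{-n-1}$ times the sum on the right, while $\sum_{\lambda_l\le\lambda}u_l(z)^2\le C(1+\lambda)^n$ for all $z$.

- *The distribution $w$ vanishes on $(-D,D)$.* This is finite propagation speed.

**Lemma 2.1.**

(a) *If $g$ is as in (1), and $G$ is $C^1$ and vanishes on $[\Lambda,\infty)$, then*
$$\langle w,g\rangle=-\int_0^\Lambda N(\lambda)G'(\lambda)\,d\lambda.$$

(b) *If $\omega\in C_c^\infty(\mathbb R)$ is odd, then as $\Lambda\to\infty$,*
$$\int_0^\infty N(\lambda)\,\omega(\lambda/\Lambda)\,d\lambda=O(\Lambda^{-\infty}).$$

*Proof.* For (a), substitute $G(\lambda_l)=-\int_{\lambda_l}^\infty G'$.

For (b), the function $\xi\mapsto\int_\xi^\infty\omega$ is even, smooth and compactly supported. It therefore equals $\hat\varphi$ for some even Schwartz function $\varphi$. By (a), the integral in question is $\Lambda^2\langle w,\varphi(\Lambda\,\cdot)\rangle$. Since $w$ vanishes on $(-D,D)$, we may multiply $\varphi(\Lambda t)$ by a smooth function which is $0$ near the origin and $1$ for $|t|\ge D/2$. Now apply (1). $\square$

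## 3. The Geometry of Fresnel Zones

Put $r_x=d(x,\cdot)$ and $r_y=d(y,\cdot)$, so that $h=r_x+r_y-D\ge0$. We recall the following facts about the cut locus (see [Sa], Chapter III).

- *The function $r_x$ is smooth away from $\{x\}\cup\mathrm{Cut}(x)$. The complement of $\mathrm{Cut}(x)$ is the diffeomorphic image under $\exp_x$ of an open star-shaped set.*

- *We have $h(z)=0$ exactly when $z$ lies on a shortest geodesic from $x$ to $y$. If in addition $z\ne x,y$, then $z$ lies in neither cut locus, and $\nabla r_y=-\nabla r_x$ at $z$.*

- *Let $\gamma$ be such a geodesic, parametrized by arclength, and let $J$ be a normal Jacobi field along it. Say $0<\tau<D$. If $J(0)=0$, then $\nabla^2r_x\,J(\tau)=J'(\tau)$. If $J(D)=0$, then $\nabla^2r_y\,J(\tau)=-J'(\tau)$.*

Let $\Sigma$ be the compact set of initial unit vectors of the shortest geodesics from $x$ to $y$. Let $\sigma$ be the measure on the unit sphere of $T_x\mathbf M$.

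**Proposition 3.1.** *For small $s>0$, the following hold.*

(a) $V(s)\ge c\,\sigma\{\theta:\operatorname{dist}(\theta,\Sigma)\le c\sqrt s\}$. *In particular, $V(s)\ge cs^{(n-1)/2}$.*

(b) *If $y$ is conjugate to $x$ with multiplicity $r$ along some shortest geodesic, then $V(s)\ge cs^{(n-1)/2-r/4}$.*

*Proof.* For (a), use polar coordinates $z=\exp_x(\tau\theta)$ near $[D/3,2D/3]\times\Sigma$. They are nonsingular there, $r_x=\tau$, and $h$ is smooth. Since $h$ attains its minimum value $0$ when $\theta\in\Sigma$, we have $h\le C\operatorname{dist}(\theta,\Sigma)^2$. This gives (a).

For (b), let $\gamma$ be the geodesic, and say $2D/5\le\tau\le3D/5$. Let $K_\tau$ be the space of values $J(\tau)$ of the Jacobi fields which vanish at both $0$ and $D$. Since $\gamma(\tau)$ is not conjugate to $x$, this space has dimension $r$, and it depends smoothly on $\tau$. By the third fact above, $\nabla^2h$ annihilates $K_\tau$.

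For $\xi\perp\dot\gamma(\tau)$, put $H(\xi)=h(\exp_{\gamma(\tau)}\xi)$. Write $\xi=u+v$, with $v\in K_\tau$ and $u\perp K_\tau$. The quadratic Taylor term of $H$ is $O(|u|^2)$. The cubic term vanishes on $K_\tau$, because $H\ge0$, so it is

$$O(|u|^3+|u|^2|v|+|u||v|^2).$$

Hence, for small $\xi$ and uniformly in $\tau$,

$$H(u+v)\le C(|u|^2+|v|^4).$$

Thus $h\le s$ whenever $|u|\le cs^{1/2}$ and $|v|\le cs^{1/4}$. Integrating in the coordinates $(\tau,u,v)$, we obtain $V(s)\ge cs^{(n-1-r)/2+r/4}$. $\square$

## 4. The First Arrival

For $\beta>0$ let $\Phi_\beta(s)=s_+^{\beta-1}/\Gamma(\beta)$. Define $\Phi_\beta$ for all real $\beta$ by the rule $\Phi_\beta'=\Phi_{\beta-1}$. Then

$$\Phi_\beta*\Phi_{\beta'}=\Phi_{\beta+\beta'},\qquad s\,\Phi_\beta=\beta\,\Phi_{\beta+1},\qquad\Phi_{-j}=\delta^{(j)}\quad(j=0,1,\dots).$$

We put $\alpha=(3-n)/2$.

Let $E_x(t,z)$ be the solution of $(\partial_t^2+\Delta)E_x=\delta(t)\delta_x(z)$ which vanishes for $t<0$. For $z\ne x$, $E_x(\cdot,z)$ is a tempered distribution supported in $[r_x(z),\infty)$. It depends smoothly on $z$, since the $C^k$ norms of the $u_l$ grow polynomially in $\lambda_l$. Its Laplace transform at $\kappa>0$ is the kernel of $(\Delta+\kappa^2)^{-1}$. Also,

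$$w(t)=\partial_tE_x(t,y)\quad\text{for }t>0.$$

The next lemma is Hadamard's expansion. We give the argument because we need it beyond the injectivity radius.

**Lemma 4.1.** *Let $U$ be an open set whose closure avoids $\{x\}\cup\mathrm{Cut}(x)$. There are $\varepsilon>0$ and functions $a_0>0,a_1,a_2,\dots$, smooth near $\overline U$, with the following property. For each $m$ there is a $J$ such that*

$$E_x(t,z)=\sum_{j=0}^Ja_j(z)\,\Phi_{\alpha+j}\big(t-r_x(z)\big)+R(t,z)\qquad\text{for }z\in U,\ \ t<r_x(z)+\varepsilon,$$

*where $R$ is $C^m$ near $\mathbb R\times\overline U$ and vanishes for $t\le r_x(z)$.*

*Proof.* Hadamard's transport equations ([Ho2], Section 17.4) are ordinary differential equations along the geodesics from $x$. They can therefore be solved on all of $\mathbf M\setminus\mathrm{Cut}(x)$. This gives a distribution $H_J$, supported in $\{t\ge r_x\}$, which for $t>0$ has the form

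$$H_J=\sum_{j=0}^J A_j(z)\,\Phi_{\alpha+j}(t^2-r_x^2),$$

with $A_j$ smooth and $A_0>0$. It satisfies

$$(\partial_t^2+\Delta)H_J=\delta(t)\delta_x+R_J,$$

where $R_J$ is supported in $\{t\ge r_x\}$ and is as smooth as we please if $J$ is large.

The shortest geodesics from $x$ to the points of $\overline U$ fill a compact subset of $\mathbf M\setminus\mathrm{Cut}(x)$. Choose $\zeta\in C_c^\infty(\mathbf M\setminus\mathrm{Cut}(x))$ equal to $1$ near this set. Then

$$(\partial_t^2+\Delta)(\zeta H_J-E_x)=\zeta R_J+[\Delta,\zeta]H_J.$$

By compactness, there is an $\varepsilon>0$ such that

$$d(x,z')+d(z',z)\ge d(x,z)+\varepsilon\qquad\text{for }z'\in\operatorname{supp}\nabla\zeta,\ z\in\overline U.$$

By finite propagation speed, the commutator term has no effect at $(t,z)$ if $z\in U$ and $t<r_x(z)+\varepsilon$. By energy estimates, the term $\zeta R_J$ contributes a $C^m$ function if $J$ is large. This function vanishes for $t\le r_x(z)$.

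Finally, write

$$\Phi_{\beta}(t^2-r_x^2)=(t+r_x)^{\beta-1}\Phi_\beta(t-r_x),$$

and expand the first factor in powers of $t-r_x$. The leading coefficient is $a_0=(2r_x)^{\alpha-1}A_0>0$. $\square$

Fix a smooth function $\chi_0$ on $\mathbb R$, equal to $1$ on $(-\infty,D/4]$ and to $0$ on $[3D/4,\infty)$, with $\chi_0'<0$ in between. Put $b(z)=|\chi_0'(r_x(z))|$. We can now prove our key lemma.

**Lemma 4.2.** *There exist $\varepsilon_0>0$ and functions $b_0,\dots,b_{n-1}$ on the set*

$$Z=\{z:\ D/6\le r_x(z)\le5D/6,\ \ h(z)<\varepsilon_0\}$$

*such that $b_0\ge c\,b$ and $|b_k|\le C\,b$, and such that on the interval $0<t<D+\varepsilon_0$,*

$$w(t)=\sum_{k=0}^{n-1}\int_Zb_k(z)\,\delta^{(n-1-k)}\big(t-D-h(z)\big)\,d\mu(z)+R(t),\tag{2}$$

*where $R$ is a bounded function.*

*Proof.* The set $\Gamma=\{h=0,\ D/6\le r_x\le5D/6\}$ is compact. By Section 3, it has a neighborhood $U$ whose closure avoids $x$, $y$ and both cut loci, and on which $\nabla r_x\cdot\nabla r_y\le0$.

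Using a partition of unity, choose $\rho\in C^\infty(\mathbf M)$ with $\rho=r_x$ on $U$ and $|\rho-r_x|<D/12$ everywhere. Put $\chi=\chi_0(\rho)$. Then $\chi=1$ near $x$, $\chi=0$ near $y$, and $\nabla\chi$ is supported in $\{D/6\le r_x\le5D/6\}$.

We first derive Kirchhoff's formula. For $\kappa>0$, let $G_x=(\Delta+\kappa^2)^{-1}\delta_x$, and define $G_y$ similarly. The function $(1-\chi)G_x$ is smooth, and

$$(\Delta+\kappa^2)\big[(1-\chi)G_x\big]=2\nabla\chi\cdot\nabla G_x-(\Delta\chi)G_x.$$

Pair this with $G_y$, and integrate the term containing $\Delta\chi$ by parts. The result is

$$G_x(y)=\int_{\mathbf M}\nabla\chi\cdot\big(G_y\nabla G_x-G_x\nabla G_y\big)\,d\mu.$$

By uniqueness of the Laplace transform,

$$E_x(\cdot,y)=\int_{\mathbf M}\nabla\chi\cdot\big(E_y*\nabla E_x-E_x*\nabla E_y\big)\,d\mu,\tag{3}$$

where the convolutions are in $t$.

Apply Lemma 4.1 on $U$, to both $x$ and $y$, with $m=n+3$. Call the leading coefficients $a_0^x$ and $a_0^y$. Choose $\varepsilon_0$ smaller than both values of $\varepsilon$, and so small that $Z\subset U$.

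The integrand in (3) is supported in $t\ge D+h(z)$. Thus, for $t<D+\varepsilon_0$, only the points $z\in Z$ contribute. Moreover, the convolutions then involve $E_x$ only at times less than $r_x+\varepsilon_0$, and $E_y$ only at times less than $r_y+\varepsilon_0$. We may therefore insert the expansions of Lemma 4.1.

Each term containing a remainder is $C^1$ in $t$, uniformly in $z$. The other terms add up to a finite sum

$$\sum_{k\ge0}b_k(z)\,\Phi_{2\alpha-1+k}\big(t-D-h(z)\big).$$

On $U$ we have $\nabla\chi=-b\,\nabla r_x$. Every $b_k$ contains this factor, so $|b_k|\le Cb$. The leading term of $\nabla E_x$ is $-a_0^x\,\nabla r_x\,\Phi_{\alpha-1}(t-r_x)$, and likewise for $y$. Hence

$$b_0=b\,a_0^x\,a_0^y\,(1-\nabla r_x\cdot\nabla r_y)\ge c\,b.$$

Now differentiate in $t$. Since $2\alpha-2=1-n$, the terms with $k\le n-1$ give the sum in (2). The terms with $k\ge n$ give bounded functions. $\square$

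## 5. Lower Bounds

**Theorem 5.1.** *Say $x\neq y$ and $q\ge0$. There exist $c,\Lambda_0>0$ such that, for both signs and all $\Lambda\ge\Lambda_0$,*

$$\frac1\Lambda\int_0^\Lambda\Big(\frac\lambda\Lambda\Big)^qN^\pm_{x,y}(\lambda)\,d\lambda\ \ge\ c\,\Lambda^{n-1}V(1/\Lambda).$$

*Proof.* Increasing $q$ only strengthens the assertion, so we may assume that $q$ is an odd integer. Let $p\ge q+2$ be a multiple of $4$, and let $\psi$ be the function constructed in Lemma 7.1. Put

$$g(t)=\psi\big(\Lambda(t-D)\big).$$

We claim that for all large $\Lambda$,

$$\langle w,g\rangle\ge c\,\Lambda^{n-1}V(1/\Lambda).\tag{4}$$

Let $\varepsilon_1<\frac12\min(\varepsilon_0,D)$ be a small positive number, to be chosen below. Select $\zeta\in C_c^\infty((0,D+\varepsilon_0))$ equal to $1$ near $[D-\varepsilon_1,D+\varepsilon_1]$. By Lemma 7.1(i),

$$|g^{(j)}(t)|\le C_j\Lambda^{-p}|t-D|^{-p-j}.$$

So, by (1), $\langle w,(1-\zeta)g\rangle=O(\Lambda^{-p})$.

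We evaluate $\langle w,\zeta g\rangle$ by means of (2). The function $R$ contributes $O(\Lambda^{-1})$. The points of $Z$ with $h>\varepsilon_1$ contribute $O(\Lambda^{-p})$. Accordingly,

$$\langle w,g\rangle=\sum_{k=0}^{n-1}(-\Lambda)^{n-1-k}\int_{Z\cap\{h\le\varepsilon_1\}}b_k\,\psi^{(n-1-k)}(\Lambda h)\,d\mu+O(\Lambda^{-1}).$$

Use Lemma 7.1(ii) for $k=0$, and Lemma 7.1(i) for $k\ge1$. This shows that the sum is at least

$$\Lambda^{n-1}\int_{Z\cap\{h\le\varepsilon_1\}}b\,(1+\Lambda h)^{-p-n+1}\Big[c_1-C_1\sum_{k=1}^{n-1}(\Lambda^{-1}+h)^k\Big]d\mu,$$

where $c_1>0$ and $C_1$ do not depend on $\varepsilon_1$ or $\Lambda$.

Fix $\varepsilon_1$ so small that the bracket is at least $c_1/2$ for all large $\Lambda$. The integrand is then nonnegative. We keep only the points with $h\le1/\Lambda$ and $D/3\le r_x\le2D/3$, where $b$ is bounded below. This gives

$$\langle w,g\rangle\ge c\,\Lambda^{n-1}V(1/\Lambda)-C\Lambda^{-1}.$$

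By Proposition 3.1(a), the first term is at least $c\Lambda^{(n-1)/2}$, so (4) follows.

Next, the cosine transform of $g$ is

$$G(\lambda)=\Lambda^{-1}\operatorname{Re}\big[e^{-iD\lambda}\hat\psi(\lambda/\Lambda)\big].\tag{5}$$

By Lemma 7.1(iii), it vanishes for $\lambda\ge\Lambda/2$, and $|G'(\lambda)|\le C\Lambda^{-1}(\lambda/\Lambda)^{q}$ for $\lambda\ge 0$. From (4) and Lemma 2.1(a), we obtain

$$\frac1\Lambda\int_0^{\Lambda/2}\Big(\frac\lambda\Lambda\Big)^q|N(\lambda)|\,d\lambda\ge c\,\Lambda^{n-1}V(1/\Lambda).\tag{6}$$

It remains to separate the signs. Let $\omega(\xi)=\xi^q\eta(\xi)$, where $\eta\in C_c^\infty((-1,1))$ is even, $0\le\eta\le1$, and $\eta=1$ on $[-1/2,1/2]$. Since $N^\pm=\frac12(|N|\pm N)$, Lemma 2.1(b) gives

$$\int_0^\Lambda N^\pm(\lambda)\,\omega(\lambda/\Lambda)\,d\lambda=\frac12\int_0^\Lambda|N(\lambda)|\,\omega(\lambda/\Lambda)\,d\lambda+O(\Lambda^{-\infty}).$$

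Together with (6), this proves the theorem. $\square$

**Corollary 5.2.** *Say $x\ne y$. For both signs and all large $\Lambda$,*

$$\frac1\Lambda\int_0^\Lambda N^\pm_{x,y}(\lambda)\,d\lambda\ge c\,\Lambda^\nu,$$

*and hence $N_{x,y}(\lambda)=\Omega_\pm(\lambda^\nu)$, in each of the following cases:*

(a) *$\nu=(n-1)/2$, for every pair;*

(b) *$\nu=(n-1)/2+r/4$, if $y$ is conjugate to $x$ with multiplicity $r$ along some shortest geodesic;*

(c) *$\nu=(n-1+k)/2$, if $\Sigma$ contains a $k$-dimensional submanifold;*

(d) *$\nu=n-1$, if $\sigma(\Sigma)>0$.*

*Proof.* Combine Theorem 5.1 with Proposition 3.1. In case (c), the $c\sqrt s$-neighborhood of $\Sigma$ has measure at least a constant times $s^{(n-1-k)/2}$. $\square$

**Remark 5.3.** By (b), if $\lambda^{-(n-1)/2}N_{x,y}(\lambda)$ is bounded in the mean, then $x$ and $y$ are not conjugate along any shortest geodesic. Thus the hypothesis of [JP] and [LPS] is not needed for the lower bound, but it is necessary for a matching upper bound.

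The same test function also applies to summability. For $\delta\ge0$, define the Riesz means of $F\in L^1(\mathbf M)$ by

$$S^\delta_\lambda F(x)=\sum_{\lambda_l\le\lambda}(1-\lambda_l/\lambda)^\delta\,\langle F,u_l\rangle\,u_l(x).$$

**Theorem 5.4.** *Let $x$, $y$ and $\nu$ be as in any case of Corollary 5.2, and say $0\le\delta<\nu$. For every neighborhood $B$ of $y$, there is an $F\in L^1(\mathbf M)$, vanishing outside $B$, such that $\limsup_{\lambda\to\infty}|S^\delta_\lambda F(x)|=\infty$.*

*Proof.* Let $N^{(\delta)}(\lambda)$ be the kernel of $S_\lambda^\delta$ at $(x,y)$. Let $m$ be the least integer greater than $\delta+1$. Take $g$ and $G$ as in the proof of Theorem 5.1, with $p\ge m+2$. By (5) and Lemma 7.1(iii), $G\in C^m$ and $|G^{(j)}|\le C/\Lambda$ for $j\le m$. Put

$$G_\delta(\lambda)=\frac{(-1)^m}{\Gamma(m-\delta-1)}\int_0^\infty s^{m-\delta-2}\,G^{(m)}(\lambda+s)\,ds.$$

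This vanishes for $\lambda\ge\Lambda$. The exponent $m-\delta-2$ lies in $(-1,0]$. Splitting the integral at $s=1$, and integrating by parts once on $(1,\infty)$, we find that $|G_\delta|\le C/\Lambda$.

By the beta integral,

$$G(\lambda_l)=\frac1{\Gamma(\delta+1)}\int_{\lambda_l}^\infty(\lambda-\lambda_l)^\delta\,G_\delta(\lambda)\,d\lambda.$$

Summing over $l$ gives

$$\langle w,g\rangle=\frac1{\Gamma(\delta+1)}\int_0^\Lambda\lambda^\delta N^{(\delta)}(\lambda)\,G_\delta(\lambda)\,d\lambda.$$

By (4) and Proposition 3.1,

$$\sup_{0<\lambda\le\Lambda}|N^{(\delta)}(\lambda)|\ge c\,\Lambda^{\nu-\delta},$$

and the right side tends to infinity. The kernel of $S^\delta_\lambda$ is continuous. So the functional $F\mapsto S^\delta_\lambda F(x)$ has norm at least $|N^{(\delta)}(\lambda)|$ on $L^1(B)$. The uniform boundedness principle completes the proof. $\square$

## 6. Spheres

Let us first look at the round sphere $S^n$. The kernel of the projection onto spherical harmonics of degree at most $l$ is

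$$c_l\,P_l^{(n/2,\,n/2-1)}(\cos D),$$

where $P_l^{(\cdot,\cdot)}$ is a Jacobi polynomial and $c_l$ is comparable to $l^{n/2}$ ([Sz], Section 4.5). This polynomial is $O(l^{-1/2})$ if $0<D<\pi$, and its absolute value is comparable to $l^{n/2-1}$ if $D=\pi$. Thus the exponents in cases (a) and (d) of Corollary 5.2 cannot be improved.

We now allow an arbitrary metric on $S^2$.

**Theorem 6.1.** *Let $\mathbf M$ be $S^2$ with any smooth metric, and let $x\in\mathbf M$. Then $N_{x,y}(\lambda)=\Omega_\pm(\lambda^{3/4})$ for some $y\ne x$. Moreover, if $0\le\delta<3/4$, there is an $F\in L^1(\mathbf M)$, vanishing near $x$, whose Riesz means of order $\delta$ are unbounded at $x$.*

*Proof.* By Corollary 5.2(b) and Theorem 5.4, we need only find a shortest geodesic from $x$ whose endpoint is conjugate to $x$ along it. We include the classical argument.

Suppose there is none. For a unit vector $\theta\in T_x\mathbf M$, let $\gamma_\theta$ be the geodesic segment from $x$, in the direction $\theta$, to its cut point $e(\theta)$. Call $\theta\ne\theta'$ *partners* if $e(\theta)=e(\theta')$. Since no $e(\theta)$ is conjugate to $x$ along $\gamma_\theta$, every $\theta$ has a partner.

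The cut distance is continuous, and $\exp_x$ is locally injective at each tangent cut point. Hence partners cannot be arbitrarily close to each other. By compactness, there are partners $\theta_1,\theta_2$ which bound an arc $I$ of least possible length.

The segments $\gamma_{\theta_1}$ and $\gamma_{\theta_2}$ form a Jordan curve. Let $O$ be the component of its complement into which the interior directions of $I$ point. Two distinct segments $\gamma_\theta$ can meet only at $x$ or at a common final point. So, if $\theta$ is interior to $I$, then either $e(\theta)=e(\theta_1)$ or $e(\theta)\in O$.

In the first case, $\theta$ and $\theta_1$ are partners. In the second case, the segment belonging to any partner of $\theta$ must enter $O$ at $x$, so that partner is also interior to $I$. Either way, we have partners bounding an arc shorter than $I$, which is a contradiction. $\square$

## 7. Appendix: A Test Function

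Here we construct the function used in Section 5.

**Lemma 7.1.** *Let $p$ be a positive multiple of $4$. There is a real function $\psi\in C^\infty(\mathbb R)$ such that:*

(i) $|\psi^{(j)}(s)|\le C_j(1+|s|)^{-p-j}$ *for all $s\in\mathbb R$ and $j\ge0$;*

(ii) $(-1)^{n-1}\psi^{(n-1)}(s)\ge c\,(1+s)^{-p-n+1}$ *for all $s\ge0$;*

(iii) *$\hat\psi$ is of class $C^{p-2}$, is supported in $[-1/2,1/2]$, and satisfies $|\hat\psi(\xi)|+|\hat\psi'(\xi)|\le C|\xi|^{p-2}$.*

*Proof.* Choose a real even function $\eta_0\in C_c^\infty((-1/2,1/2))$, equal to $1$ near $0$. Put

$$f(s)=\int_0^\infty e^{is\xi}\,\xi^{p-1}\eta_0(\xi)\,d\xi.$$

Differentiate under the integral, and integrate by parts repeatedly. Since $i^p=1$, we obtain

$$f^{(j)}(s)=(-1)^j\,(p+j-1)!\;s^{-p-j}+O(|s|^{-\infty})\qquad\text{as }|s|\to\infty.$$

Now let $\psi(s)=\operatorname{Re}f(s+s_0)$. Then (i) holds, and so does (ii) if $s_0$ is large enough. Finally,

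$$\hat\psi(\xi)=\pi\,|\xi|^{p-1}\eta_0(\xi)\,e^{is_0\xi},$$

which gives (iii). $\square$
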